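\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rp}{\mathbb{R}P}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sign}{\operatorname{sign}}

\title{Real zeros of the Hessian of a binary form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the number of real parabolic points of a real binary form (i.e.\ real zeros of its Hessian which are not zeros of the form) is at most the number of its non-real zeros, unless the form is a linear combination of two powers of real linear forms. Thus the known type of counterexample to B.~Shapiro's projective version of the Hawaii conjecture is the only one. It follows that a non-zero Hessian of a form of degree $n\ge3$ has at most $2\lfloor n/2\rfloor$ distinct real zeros, and this bound is sharp.
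\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\R[X,Y]$ be a form of degree $n\ge2$ which is not proportional to a power of a linear form. Its Hessian
$$\Hess f=f_{XX}f_{YY}-f_{XY}^2$$
is a non-zero form of degree $2n-4$. The {\em Gauss map} of $f$ takes a point $v\in\rp^1$ with $f(v)\neq0$ to $\ker df_v\in\rp^1$, that is, to the direction of the level curve of $f$ through $v$. Its derivative has the sign of $\Hess f$ (see e.g.\ \cite{CR}).

\begin{definition}
A point $v\in\rp^1$ is called {\em parabolic} if $\Hess f(v)=0$ and $f(v)\ne0$. Its multiplicity is the order of vanishing of $\Hess f$ at $v$.
\end{definition}

Denote by $P(f)$ the number of parabolic points, and by $Z(f)$ the number of zeros of $f$ in $\rp^1$, both counted with multiplicity. So $f$ has $n-Z(f)$ non-real zeros. For $p(t)=f(t,1)$ one has
\begin{equation}\label{eq:affine}
\Hess f(t,1)=-(n-1)\big((n-1)p'^2-npp''\big).
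\end{equation}

Recall the Hawaii conjecture of Craven, Csordas and Smith \cite{CCS}, proved by Tyaglov \cite{Ty}: away from the zeros of a real polynomial $p$, the number of real zeros of $p'^2-pp''$ is at most the number of non-real zeros of $p$. Shapiro (\cite{Sh}, Conjecture 11) conjectured the same bound for the projectively invariant expression \eqref{eq:affine}. It fails for the quartic $(t^2+a^2)(t+a^2)(t-1)$, and for $(t+1)^n+(t-1)^n$ with $n\geq 5$ (see \cite{TA} and \cite{KTV}; the second paper also treats polynomials whose derivative has only real simple zeros).

In these examples the Hessian has only two distinct zeros, and the excess comes from their multiplicities. So they leave open whether the bound holds for a generic form, and how many distinct real zeros a Hessian can have. To our knowledge, no general bound better than the degree $2n-4$ was known. We determine exactly when Shapiro's inequality holds.

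\begin{theorem}\label{thm:main}
Let $f$ be a real binary form of degree $n\geq2$ which is not proportional to a power of a linear form. Then
\begin{equation}\label{eq:main}
P(f)\le n-Z(f),
\end{equation}
with precisely the following exceptions: $f=\alpha\ell_1^n+\beta\ell_2^n$, where $\ell_1,\ell_2$ are independent real linear forms, $\alpha,\beta\in\R\setminus\{0\}$, and either $n\ge5$, or $n=4$ and $\alpha\beta<0$.
\end{theorem}

Both examples above are of this type. For all other forms without multiple zeros, at most $n$ of the $3n-4$ zeros of $f\cdot\Hess f$ are real.

\begin{remark}
We take from \cite{Ty} the idea of comparing $p$ with $p'-\sigma p$ by a Rolle-type argument, for a value $\sigma$ which is extremal among the critical values of $p'/p$. The projective counterpart of $p'-\sigma p$ is the polar of $f$ with respect to a point of $\rp^1$. The critical values of the Gauss map are only cyclically ordered, so none of them is extremal. We therefore choose all the poles at once, and at each point $v\in\rp^1$ we take the polars in the order in which the poles follow $v$. The intermediate functions are only piecewise smooth, but the last one is smooth because polars commute.
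\end{remark}

\section{Polynomials in one variable and Hessian curves}

The inequality \eqref{eq:main} cannot be improved for any value of $Z(f)$.

\begin{proposition}\label{prop:sharp}
Let $n\ge3$ and $0\le 2m\le n$. There is a real form of degree $n$ with $2m$ non-real zeros and $n-2m$ simple real zeros whose Hessian has exactly $2m$ real zeros, all of them simple.
\end{proposition}

\begin{corollary}\label{cor:distinct}
For $n\ge3$, the maximal number of distinct real zeros of a non-zero Hessian of a real binary form of degree $n$ is $2\lfloor n/2\rfloor$.
\end{corollary}

Homogenizing a polynomial to a higher degree, we get a sequence of inequalities which starts with Shapiro's.

\begin{corollary}\label{cor:affine}
Let $p\in\R[t]$ have degree $n\ge2$, and let $\nu\ge n$ be an integer. Suppose that $p$ is not of the form $\alpha(t-a)^\nu+\beta(t-b)^\nu$ with $\alpha,\beta,a,b\in\R$ (this is automatic if $\nu\ge n+2$). Then the number of real zeros of
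$$(\nu-1)p'^2-\nu pp''$$
which are not zeros of $p$ is at most the number of non-real zeros of $p$. All zeros are counted with multiplicity.
\end{corollary}

\begin{remark}
As $\nu\to\infty$ we recover the Hawaii inequality in the case when the zeros being counted are simple. One cannot allow arbitrary real $\nu\geq n$. Indeed, for $p=t^3+t$ we get $3(\nu-3)t^4-6t^2+\nu-1$, which has four simple real zeros if $3<\nu<4$.
\end{remark}

Let now $F\in\R[X,Y]$ be a polynomial of degree $d\ge3$. The curve $\{\Hess F=0\}$ is called the {\em Hessian curve} of $F$. The question of its possible topology is Problem 2001-1 in \cite{Ar} (see also \cite{OS}, \cite{BB} and \cite{GG}). A non-singular real projective curve of degree $2d-4$ can have $2d-4$ real points at infinity and $(2d-5)(d-3)+2d-4$ connected components in $\R^2$ (see \cite{Ha}). For $d\ge5$ a Hessian curve can do neither.

\begin{corollary}\label{cor:curves}
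Suppose that $\Hess F$ has degree $2d-4$, and let $C$ be the projective closure of the Hessian curve. Then $C$ has at most $2\lfloor d/2\rfloor$ real points at infinity, and this bound is sharp. If $C$ is non-singular, then $C\cap\R^2$ has at most $2\lfloor d/2\rfloor$ unbounded components, and at most $(2d-5)(d-3)+2\lfloor d/2\rfloor$ components in all.
\end{corollary}

\section{Polars and the Gauss map}

In order to unfold multiple parabolic points we need smooth homogeneous functions as well as forms. For an integer $\nu\geq 0$, denote by $\F_\nu$ the space of smooth functions $f:\R^2\setminus\{0\}\to\R$ such that $f(\lambda v)=\lambda^\nu f(v)$ for all real $\lambda\neq0$. Put $e(x)=(\cos x,\sin x)$, identify $\rp^1$ with $\R/\pi\Z$, and write $f(x)$ for $f(e(x))$. This identifies $\F_\nu$ with the space of smooth functions on $\R$ satisfying $f(x+\pi)=(-1)^\nu f(x)$. For such functions a prime denotes $d/dx$.

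\begin{definition}
The {\em polar} of $f\in\F_\nu$, $\nu\ge1$, with the {\em pole} $a\in\R$ is
$$D_af=\tfrac1\nu\,\partial_{e(a)}f\in\F_{\nu-1}.$$
\end{definition}

The operators $D_a$ commute, and $D_{a+\pi}=-D_a$. For $\nu\ge2$ introduce the normalized gradient, the normalized matrix of second derivatives, and its determinant:
$$L_f(x)=\frac{\nabla f(e(x))}{\nu},\qquad Q_f(x)=\frac{\nabla^2f(e(x))}{\nu(\nu-1)},\qquad h_f=\det Q_f.$$
So $h_f$ is a positive multiple of $\Hess f$. Euler's formula gives
\begin{equation}\label{eq:euler}
L_f=Q_fe,\qquad f=\langle L_f,e\rangle,\qquad D_af=\langle L_f,e(a)\rangle,
\end{equation}
and, when applied to the second derivatives of $f$,
\begin{equation}\label{eq:knot}
Q_{D_af}(a)=Q_f(a)\qquad\text{if }\nu\ge3.
\end{equation}
In the basis $e(x),e'(x)$ the matrix $Q_f(x)$ has diagonal entries $f$ and $(f''+\nu f)/(\nu(\nu-1))$, and off-diagonal entries $f'/\nu$. Hence
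\begin{equation}\label{eq:polar}
D_af(x)=f(x)\cos(a-x)+\frac{f'(x)}{\nu}\sin(a-x),
\end{equation}
\begin{equation}\label{eq:h}
h_f=\frac{f(f''+\nu f)}{\nu(\nu-1)}-\frac{f'^2}{\nu^2}.
\end{equation}
In particular, $h_f<0$ at every simple zero of $f$.

If $f(x)\ne0$, denote by $\gamma_f(x)$ the unique number such that
$$x<\gamma_f(x)<x+\pi\qquad\text{and}\qquad \langle L_f(x),e(\gamma_f(x))\rangle=0.$$
This is a lift of the Gauss map. It is smooth on $\{f\neq0\}$ and satisfies $\gamma_f(x+\pi)=\gamma_f(x)+\pi$.

\begin{proposition}\label{prop:gauss}
Let $f\in\F_\nu$, $\nu\ge2$, and suppose that $f(x)\ne0$.
\begin{enumerate}
\item[(a)] One has $\gamma_f'(x)=(\nu-1)h_f(x)/|L_f(x)|^2$.
\item[(b)] One has
$$\frac{D_af(x)}{f(x)}=\frac{\sin(\gamma_f(x)-a)}{\sin(\gamma_f(x)-x)}.$$
In particular, if $\gamma_f(x)=a$, then $x$ is a zero of $D_af$, and it is simple if and only if $h_f(x)\ne0$.
\item[(c)] Suppose that $\nu\ge3$ and $x<a<\gamma_f(x)$. Then $D_af(x)\ne0$, and
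$$\sign\big(\gamma_{D_af}(x)-\gamma_f(x)\big)=\sign h_f(x)\in\{-1,0,1\}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\langle L_f,e\rangle=f$ and $\sin(\gamma_f(x)-x)>0$, we have
\begin{equation}\label{eq:L}
L_f=\sign(f)\,|L_f|\,e(\gamma_f-\pi/2).
\end{equation}
Together with \eqref{eq:euler} this gives the formula in (b). Next, $L_f'=(\nu-1)Q_fe'$, so
$$|L_f|^2\gamma_f'=\det(L_f,L_f')=(\nu-1)\det(Q_fe,Q_fe')=(\nu-1)h_f.$$
This proves (a), and hence the rest of (b).

Put $g=D_af$. Under the assumptions of (c), the numbers $f(x)$ and $g(x)$ have the same sign by (b). As $L_g=Q_fe(a)$, formula \eqref{eq:L} gives, at the point $x$,
$$|L_f|\,|L_g|\sin(\gamma_g-\gamma_f)=\det\big(Q_fe(x),Q_fe(a)\big)=h_f\sin(a-x).$$
It remains to note that $\sin(a-x)>0$ and $|\gamma_g-\gamma_f|<\pi$.
\end{proof}

Given $f\in\F_n$, poles $a_1,\dots,a_k$ with $k\le n-2$, and a subset $S$ of $[k]=\{1,\dots,k\}$, we write
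$$f_S=\Big(\prod_{i\in S}D_{a_i}\Big)f\in\F_{n-|S|}.$$

\begin{definition}
The poles $a_1,\dots,a_k$ are called {\em generic} for $f$ if they are distinct modulo $\pi$ and, for every $S\subset[k]$, the function $f_S$ has only simple zeros and does not vanish at any of $a_1,\dots,a_k$.
\end{definition}

\begin{proposition}\label{prop:generic}
If $f\in\F_n$ has only simple zeros and $k\le n-2$, then almost all $(a_1,\dots,a_k)\in\R^k$ are generic for $f$.
\end{proposition}

\begin{proof}
If $\varphi\in\F_\nu$, $\nu\geq2$, has only simple zeros, then $L_\varphi$ does not vanish. Hence $0$ is a regular value of $(x,a)\mapsto\langle L_\varphi(x),e(a)\rangle$, and by Sard's theorem $D_a\varphi$ has only simple zeros for almost all $a$. By induction on $|S|$ and Fubini's theorem, all the $f_S$ have only simple zeros for almost all poles. Finally, $f_S(a_i)=f_{S\setminus\{i\}}(a_i)$ by \eqref{eq:polar}. The function $f_{S\setminus\{i\}}$ has a discrete set of zeros and does not depend on $a_i$, so $f_S(a_i)\neq0$ for almost all poles.
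\end{proof}

\begin{example}
The parabolic points of $f=X^n+Y^n$, $n\ge3$, are the two coordinate axes, and the Gauss map exchanges them. Taking its two critical values as poles, we get $D_0D_{\pi/2}f\equiv0$. A vanishing of this kind is what produces the exceptions in Theorem \ref{thm:main}.
\end{example}

\section{Piecewise polars}

Call a connected component of $\{h_f>0\}\subset\R$ an {\em elliptic arc} of $f$. On such an arc $f$ does not vanish by \eqref{eq:h}, and $\gamma_f$ is increasing. By Rolle's theorem a polar loses at most one real zero. The next statement says that polars whose poles come from different elliptic arcs gain at least one zero each.

\begin{theorem}\label{thm:rolle}
Let $f\in\F_n$ have only simple zeros, and suppose that $h_f$ is not positive everywhere. Let $I_1,\dots,I_k$, $1\le k\le n-2$, be elliptic arcs of $f$ which are distinct modulo $\pi$, and let $a_i\in\gamma_f(I_i)$ be generic poles. Then
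$$Z(D_{a_1}\cdots D_{a_k}f)\ge Z(f)+k.$$
\end{theorem}

We keep these assumptions until the end of the section. Arrange the numbers $a_i+q\pi$, $q\in\Z$, in an increasing sequence $(c_l)_{l\in\Z}$, so that $c_{l+k}=c_l+\pi$. For $j\ge0$ and $i\in\Z$ put
\begin{align*}
S(i,j)&=\{l\in\Z\ |\ 1\le l\le j,\ i<l\le i+k\},\\
\varepsilon(i,j)&=(-1)^{\#\{l\in\Z\ |\ 1\le l\le j,\ l>i+k\}}.
\end{align*}

\begin{definition}
The $j$-th {\em piecewise polar} of $f$ is the function $g_j:\R\to\R$ given on $[c_i,c_{i+1}]$ by
$$g_j=\varepsilon(i,j)\Big(\prod_{l\in S(i,j)}D_{c_l}\Big)f.$$
\end{definition}

Each piece is $\pm f_S$ for some $S\subset[k]$, so it is homogeneous of degree at least $2$. We define $Q_{g_j}$, $L_{g_j}$, $h_{g_j}$ and $\gamma_{g_j}$ piece by piece, each piece with its own degree.

\begin{proposition}\label{prop:continuous}
The functions $Q_{g_j}$, $L_{g_j}$, $g_j$ and $h_{g_j}$ are well defined and continuous on $\R$, and so is $\gamma_{g_j}$ on $\{g_j\ne0\}$. The zeros of $g_j$ are simple and different from the points $c_i$. Furthermore, if $\gamma_{g_j}(x)=c_l$ for some $l>j$, then $x$ is different from the points $c_i$, and $h_{g_j}(x)\neq0$.
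\end{proposition}

\begin{proof}
Consider the two pieces adjacent to $c_i$, and let $\varphi$ be the iterated polar of $f$ corresponding to $S(i-1,j)\cap S(i,j)$. The left piece is $\varepsilon(i-1,j)$ times $\varphi$ or $D_{c_i}\varphi$. By \eqref{eq:knot}, its matrix $Q$ at $c_i$ is $\varepsilon(i-1,j)Q_\varphi(c_i)$ in both cases. If $1\le i+k\le j$, the right piece is
$$\varepsilon(i,j)D_{c_i+\pi}\varphi=\varepsilon(i-1,j)D_{c_i}\varphi.$$
Otherwise it is $\varepsilon(i-1,j)\varphi$. So its matrix $Q$ at $c_i$ is the same. The continuity of the other functions follows from \eqref{eq:euler}. The statement about the zeros of $g_j$ holds because the poles are generic.

Suppose that $\gamma_{g_j}(x)=c_l$ with $l>j$, and that $c_i\le x<c_{i+1}$. From $x<c_l<x+\pi$ we get $i<l\le i+k$. So $c_l$ differs modulo $\pi$ from the poles indexed by $S(i,j)$. Applying $D_{c_l}$ to the piece of $g_j$ on $[c_i,c_{i+1}]$, we therefore obtain one of the functions $\pm f_S$, and it vanishes at $x$. We conclude by genericity and Proposition \ref{prop:gauss}(b).
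\end{proof}

We may now speak of the elliptic arcs of $g_j$, i.e.\ the components of $\{h_{g_j}>0\}$. They are bounded, since $g_j=\pm f$ outside a bounded set. The function $g_j$ does not vanish on the closure of an elliptic arc, since $h_{g_j}<0$ at its zeros. By Proposition \ref{prop:gauss}(a), both one-sided derivatives of $\gamma_{g_j}$ have the sign of $h_{g_j}$.

We have $g_0=f$. For $j\ge1$ and $a=c_j$ the definition gives
\begin{equation}\label{eq:step}
g_j=\begin{cases}
-g_{j-1}&\text{on }(-\infty,a-\pi],\\
D_ag_{j-1}&\text{on each piece of }[a-\pi,a],\\
g_{j-1}&\text{on }[a,+\infty).
\end{cases}
\end{equation}
Denote by $u_j$ the number of elliptic arcs $I$ of $g_{j-1}$ such that $c_j\in\gamma_{g_{j-1}}(I)$.

\begin{proposition}\label{prop:zeros}
If $g_{j-1}$ has $z$ zeros in $(c_j-\pi,c_j)$, then $g_j$ has $z-1+2u_j$ zeros there.
\end{proposition}

\begin{proof}
Put $a=c_j$ and $\gamma=\gamma_{g_{j-1}}$, and consider $\rho=g_j/g_{j-1}$ on $[a-\pi,a]$. By \eqref{eq:step}, one has $\rho(a-\pi)=-1$ and $\rho(a)=1$. By \eqref{eq:polar}, at each of the $z$ zeros of $g_{j-1}$ the function $g_j$ does not vanish, and $\rho$ jumps from $-\infty$ to $+\infty$.

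Elsewhere $\rho$ has the sign of $\gamma-a$ by Proposition \ref{prop:gauss}(b). All solutions of $\gamma(x)=a$ lie in $(a-\pi,a)$, and $\gamma'\ne0$ at them by Proposition \ref{prop:continuous}. Exactly $u_j$ of them have $\gamma'>0$. Denote by $w$ the number of those with $\gamma'<0$. Counting the sign changes of $\rho$, we get $z+u_j-w=1$. The number of zeros of $g_j$ is $u_j+w=z-1+2u_j$.
\end{proof}

\begin{proposition}\label{prop:survive}
Let $I=(\xi,\eta)$ be an elliptic arc of $g_{j-1}$ such that $\gamma_{g_{j-1}}(I)$ contains $c_l$ for some $l>j$, but does not contain $c_j$. Then there is a point $x\in I$ with $\gamma_{g_j}(x)=c_l$ and $h_{g_j}(x)>0$. Furthermore, $h_{g_j}(\eta)\le0$.
\end{proposition}

\begin{proof}
Put $a=c_j$, $\gamma=\gamma_{g_{j-1}}$ and $\widehat\gamma=\gamma_{g_j}$. The interval $\gamma(I)$ contains $c_l>a$ and does not contain $a$, so $\gamma(\xi)\ge a$. Since $h_{g_{j-1}}(\xi)=0$, equality is excluded by Proposition \ref{prop:continuous}. Thus $\gamma>a$ on $[\xi,\eta]$, and in particular $\xi>a-\pi$.

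We use Proposition \ref{prop:gauss}(c) at the points of $[\xi,\eta]$ smaller than $a$, and the equality $g_j=g_{j-1}$ at the others. It follows that $g_j$ does not vanish on $[\xi,\eta]$, and that
$$\widehat\gamma\ge\gamma\ \text{ on }[\xi,\eta],\qquad\widehat\gamma(\xi)=\gamma(\xi),\qquad\widehat\gamma(\eta)=\gamma(\eta).$$
Hence $\widehat\gamma(\xi)<c_l<\widehat\gamma(\eta)$. At the first point $x\in I$ with $\widehat\gamma(x)=c_l$ one has $h_{g_j}(x)\ge0$, and this inequality is strict by Proposition \ref{prop:continuous}.

Finally, the left derivative of $\widehat\gamma$ at $\eta$ is at most that of $\gamma$, which is zero. So $h_{g_j}(\eta)\le0$.
\end{proof}

\begin{proposition}\label{prop:count}
One has $u_1+\dots+u_j\ge j$ for all $j\geq 0$.
\end{proposition}

\begin{proof}
We construct by induction a finite set $E_j$ of positive integers, with
$$\{1,\dots,j\}\subset E_j\qquad\text{and}\qquad|E_j|\le u_1+\dots+u_j,$$
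together with pairwise distinct elliptic arcs $I_l^j$ of $g_j$, indexed by the positive integers $l\notin E_j$, such that $c_l\in\gamma_{g_j}(I_l^j)$.

Put $E_0=\emptyset$, and $I^0_l=I_i+q\pi$ if $c_l=a_i+q\pi$. Suppose that the construction is done for $j-1$. We obtain $E_j$ by adding to $E_{j-1}$ all $l$ such that $c_j\in\gamma_{g_{j-1}}(I_l^{j-1})$. There are at most $u_j$ such indices, and $j\in E_j$.

For $l\notin E_j$, Proposition \ref{prop:survive} provides a point $x_l\in I_l^{j-1}$. Let $I_l^j$ be the elliptic arc of $g_j$ containing $x_l$. If $I_l^{j-1}$ lies to the left of $I_{l'}^{j-1}$, then its right endpoint lies between $x_l$ and $x_{l'}$, and $h_{g_j}\le0$ at this endpoint. So $I_l^j\ne I_{l'}^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rolle}]
Let $M$ be a positive integer, and put $J=(c_{1-k},c_{Mk})$. The length of $J$ is at least $M\pi$, so $g_0=f$ has at least $MZ(f)$ zeros in $J$. For $1\le j\le Mk$ the interval $(c_j-\pi,c_j)$ is contained in $J$, and outside this interval $g_j$ and $g_{j-1}$ have the same zeros. By Propositions \ref{prop:zeros} and \ref{prop:count}, the number of zeros of $g_{Mk}$ in $J$ is at least
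$$MZ(f)-Mk+2(u_1+\dots+u_{Mk})\ge M(Z(f)+k).$$

On the other hand, $g_{Mk}=\pm f_{[k]}$ on $[c_i,c_{i+1}]$ for $0\le i\le(M-1)k$. These segments form an interval of length at most $M\pi$. The rest of $J$ is covered by $2k-2$ segments, and each of them contains at most $B=\max_SZ(f_S)$ zeros of $g_{Mk}$. Therefore
$$MZ(f_{[k]})+(2k-2)B\ge M(Z(f)+k).$$
We divide by $M$ and let $M\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, Proposition \ref{prop:sharp} and the corollaries}

Let $f$ be a form as in Theorem \ref{thm:main}. At a real zero $z$ of multiplicity $r<n$ we can write $f=(x-z)^r\psi$ with $\psi(z)\neq0$. Then \eqref{eq:h} gives
\begin{equation}\label{eq:root}
h_f=-\frac{r(n-r)}{n^2(n-1)}\,\psi(z)^2(x-z)^{2r-2}\big(1+O(x-z)\big),
\end{equation}
so $h_f<0$ in a punctured neighborhood of $z$.

\begin{proposition}\label{prop:unfold}
Suppose that $P(f)>0$. Then $P(f)=2k$ for an integer $k\le n-2$, and there are poles $b_1,\dots,b_k$ and a subset $\Lambda\subset[k]$ with the following properties, where $f_S=(\prod_{i\in S}D_{b_i})f$.
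\begin{enumerate}
\item[(a)] If $S\subset[k]$ and $f_S\not\equiv0$, then $Z(f_S)\ge Z(f)+|S|$.
\item[(b)] If $f_S\equiv0$, then $f_{S\setminus\Lambda}\equiv0$.
\item[(c)] If $i\notin\Lambda$, then $f_{\{i\}}$ has a multiple real zero.
\item[(d)] If $Z(f)=0$, then $\Lambda\ne\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct functions $f^\tau\in\F_n$, for small $\tau>0$, which tend to $f$ in the $C^\infty$ topology as $\tau\to0$. Choose small pairwise disjoint closed arcs in $\rp^1$ around the zeros and the parabolic points of $f$. On each of them choose a smooth cut-off function $\chi$ which equals $1$ near the center and $0$ near the endpoints. Outside these arcs put $f^\tau=f$.

Near a zero $z$, where $f=(x-z)^r\psi$, put
$$f^\tau=(1-\chi)f+\chi\psi\prod_{q=1}^r(x-z-q\tau).$$

Near a parabolic point $y$ of multiplicity $\mu$, write $f=\pm w^n$ with $w>0$. By \eqref{eq:h}, one has $h_f=w^{2n-1}(w+w'')/(n-1)$. So $w+w''=(x-y)^\mu\varphi$, where $\varphi$ does not vanish on the arc. Let $w_\tau$ be the solution of
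$$w_\tau+w_\tau''=\varphi\prod_{q=1}^\mu(x-y-q\tau)$$
with the same $1$-jet at $y$ as $w$, and put $f^\tau=\pm((1-\chi)w+\chi w_\tau)^n$.

For small $\tau$, the function $f^\tau$ has exactly $Z(f)$ zeros in $\rp^1$, all simple. Denote by $V$ the union of the arcs around the zeros of $f$. By \eqref{eq:root}, one has $h_{f^\tau}<0$ on $\partial V$. Outside $V$ the zeros of $h_{f^\tau}$ are the $P(f)$ points $y+q\tau$, and they are simple. So $P(f)=2k$ is even, and $f^\tau$ has $k$ elliptic arcs $I_1^\tau,\dots,I_k^\tau$ outside $V$, modulo $\pi$. Since $\Hess f$ has degree $2n-4$, we have $k\le n-2$.

We label and lift these arcs continuously in $\tau$. As $\tau\to0$, each $I_i^\tau$ either shrinks to a parabolic point $y_i$ or tends to an elliptic arc $I_i$ of $f$. Let $\Lambda$ be the set of indices of the second kind. Modulo $\pi$, every elliptic arc of $f$ is one of the $I_i$. If $Z(f)=0$, then $\gamma_f$ is defined on all of $\R$ and $\gamma_f(x+\pi)>\gamma_f(x)$. So $f$ has an elliptic arc, which proves (d).

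For $i\notin\Lambda$ put $b_i=\gamma_f(y_i)$. Then (c) holds by Proposition \ref{prop:gauss}(b).

Let $T\subset[k]\setminus\Lambda$ be such that $f_T\not\equiv0$. This form has degree greater than $|\Lambda|$, so one of its partial derivatives of order $|\Lambda|$ is non-zero. Hence the condition $f_{T\cup\Lambda}\equiv0$ defines a proper analytic subset in the space of tuples $(b_i)_{i\in\Lambda}$. We choose this tuple in the open set $\prod_{i\in\Lambda}\gamma_f(I_i)$, outside these finitely many subsets. Then (b) holds.

By Proposition \ref{prop:generic}, there are poles $a_i^\tau\in\gamma_{f^\tau}(I_i^\tau)$ which are generic for $f^\tau$ and tend to $b_i$ as $\tau\to0$. By Theorem \ref{thm:rolle}, the function $(\prod_{i\in S}D_{a_i^\tau})f^\tau$ has at least $Z(f)+|S|$ zeros in $\rp^1$, and it tends to $f_S$ in the $C^\infty$ topology. Suppose that $f_S\not\equiv0$. For small $\tau$ all these zeros are close to zeros of $f_S$, and by Rolle's theorem at most $r$ of them are close to a zero of multiplicity $r$. This proves (a).
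\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a form {\em binomial} if it equals $\alpha\ell_1^\nu+\beta\ell_2^\nu$ with $\nu\geq1$, independent real linear forms $\ell_1,\ell_2$ and $\alpha\beta\ne0$. A binomial form has only simple zeros, and at most two of them are real.

If $f$ is binomial, then $\Hess f$ is proportional to $(\ell_1\ell_2)^{n-2}$, and $P(f)=2n-4$. Furthermore, $Z(f)=1$ for odd $n$, while for even $n$ one has $Z(f)=0$ if $\alpha\beta>0$ and $Z(f)=2$ if $\alpha\beta<0$. So \eqref{eq:main} fails for a binomial form exactly in the cases listed in the theorem.

It remains to show that a form $f$ which violates \eqref{eq:main} is binomial. Put $2m=n-Z(f)$, and take $k>m$, the poles $b_i$ and the set $\Lambda$ from Proposition \ref{prop:unfold}. If $f_S\not\equiv0$, then $Z(f)+|S|\le n-|S|$ by (a), that is,
\begin{equation}\label{eq:small}
|S|\le m.
\end{equation}
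Hence $f_{[k]}\equiv0$. Let $S$ be a minimal subset of $[k]$ with $f_S\equiv0$, and put $r=|S|$. By (b), the set $S$ is disjoint from $\Lambda$. Applying \eqref{eq:small} to its proper subsets, we get $r-1\le m$. Also $r\ge2$, since $f$ is not proportional to a power of a linear form.

Suppose that all the poles $b_i$, $i\in S$, are equal to the same $b$ modulo $\pi$. Then $D_b^rf\equiv0$, so $f$ is divisible by $\ell^{n-r+1}$, where $\ell$ is a real linear form vanishing at $e(b)$. This gives $2m\le r-1\le m$. Thus $m=0$ and $r=1$, a contradiction.

So there are $i,i'\in S$ such that $b_i\not\equiv b_{i'}$ modulo $\pi$. Put $T=S\setminus\{i,i'\}$. In the coordinates $\ell_1,\ell_2$ dual to the basis $e(b_i),e(b_{i'})$, the mixed second derivative of $f_T$ vanishes. By the minimality of $S$, neither of its first derivatives vanishes. Therefore $f_T$ is binomial, and (a) gives
$$Z(f)+|T|\le Z(f_T)\le2.$$

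The case $|T|=1$ is excluded by (c). Suppose that $|T|=2$. Then $Z(f)=0$, and by (d) there is an index $q\in\Lambda$. By (b) and the minimality of $S$, the forms $f_{T\cup\{q,i\}}$ and $f_{T\cup\{q,i'\}}$ are non-zero. As $f_{S\cup\{q\}}\equiv0$, the form $f_{T\cup\{q\}}$ is binomial too. But it has at least three real zeros by (a), which is impossible. Thus $T=\emptyset$, and $f$ is binomial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take pairwise independent real linear forms $\ell_1,\dots,\ell_{n-m}$, and note that $n-m\ge2$. Put
$$f^\tau=\prod_{i=1}^m\big(\ell_i^2+\tau(X^2+Y^2)\big)\prod_{i=m+1}^{n-m}\ell_i.$$
For $p=\prod_{i=1}^n(t-t_i)$ one has
$$(n-1)p'^2-npp''=p^2\sum_{i<j}\Big(\frac1{t-t_i}-\frac1{t-t_j}\Big)^2.$$
Using this and \eqref{eq:affine} in generic affine charts, we see that $h_{f^0}<0$ away from the zeros of $f^0$. By \eqref{eq:root}, the real zeros of $h_{f^0}$ are the $m$ double zeros $z_1,\dots,z_m$ of $f^0$, each with multiplicity two.

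So for small $\tau>0$ the function $h_{f^\tau}$ has at most two zeros near each $z_i$, counted with multiplicity, and it is negative away from these points. At $z_i$ one has $f^\tau(f^\tau)''\ge c\tau$ for some $c>0$, while $f^\tau$ and $(f^\tau)'$ are $O(\tau)$. By \eqref{eq:h} we get $h_{f^\tau}(z_i)>0$. Hence $h_{f^\tau}$ has exactly two zeros near each $z_i$, and they are simple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:distinct}]
The Hessian of a binomial form has two distinct zeros. For any other form, a real zero of the Hessian is a parabolic point or a multiple zero of $f$. By Theorem \ref{thm:main} there are at most
$$n-Z(f)+\lfloor Z(f)/2\rfloor\le2\lfloor n/2\rfloor$$
of them. The bound is attained by Proposition \ref{prop:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:affine}]
Consider the form $f=Y^\nu p(X/Y)$ of degree $\nu$. It has as many non-real zeros as $p$, and it is not proportional to a power of a linear form. If it is not binomial, we apply Theorem \ref{thm:main} and \eqref{eq:affine}. If it is binomial, our assumption forces $\nu=n$ and $p=\alpha(t-a)^n+\beta$ with $\alpha\beta\neq0$. In this case \eqref{eq:affine} has $n-2$ zeros, and $p$ has at least $n-2$ non-real zeros.
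\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curves}]
Let $f$ be the homogeneous part of $F$ of degree $d$. The part of $\Hess F$ of degree $2d-4$ is $\Hess f$, so the first statement is Corollary \ref{cor:distinct}.

Suppose that $C$ is non-singular and has $s$ real points at infinity. By Harnack's inequality \cite{Ha}, its real part consists of at most $(2d-5)(d-3)+1$ circles. Removing the $s$ points cuts the circles that contain them into $s$ arcs in total, and these arcs are the unbounded components of $C\cap\R^2$. So the number of all components is at most $(2d-5)(d-3)+\max(1,s)$.
\end{proof}

\end{document}
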